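\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{On uniform and non-uniform convergence regions for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $E\subset\C$ is a convergence set if every continued fraction $K(a_n/1)$ with elements $a_n\in E$ converges. The basic examples are Worpitzky's disk $|a|\le\frac14$ and the bounded parts of the parabolic regions of \cite{SW,PW,LT}. In \cite{T1}, W. J. Thron proved that on these sets the convergence is uniform with respect to the choice of the elements, and one may ask whether uniformity is automatic for a bounded convergence region.

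We show that it is not, even for convex regions. For every $\eta>0$ we construct a compact convex convergence set, lying between the disks of radii $\frac14-\eta$ and $\frac14+\eta$, on which continued fractions converge arbitrarily slowly. The proof uses an extension of the parabola theorem to value regions which need not be convex or smooth.

On the other hand, we show that uniformity can be lost only at the boundary. If all periodic continued fractions with elements in an open set $U$ converge, then all continued fractions with elements in a given compact subset of $U$ converge at a common geometric rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a_1,a_2,\ldots$ be nonzero complex numbers. They are the {\it elements} of the continued fraction $K(a_n/1)$, whose approximants are
$$
f_n=\frac{A_n}{B_n}=\cfrac{a_1}{1+\cfrac{a_2}{1+\cdots+\cfrac{a_n}{1}}}\,.
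$$
Here $A_n,B_n$ solve the recursion $u_n=u_{n-1}+a_nu_{n-2}$ with $A_{-1}=B_0=1$, $A_0=B_{-1}=0$.

A set $E\subset\C$ is called a (simple) {\it convergence set} if $f_n$ has a finite limit $f$ whenever all elements lie in $E$.\footnote{Since elements are nonzero by convention, it does not matter whether $0\in E$.} It is called a {\it uniform} convergence set if, moreover, $f_n\to f$ uniformly over all sequences of elements in $E$. Thus uniformity means that there is an a priori bound for the truncation error. When $E$ is a domain or the closure of a domain, one speaks of convergence {\it regions}.

Finding convergence regions is a classical topic in the analytic theory of continued fractions (\cite{JT,LW}). In 1865 J. Worpitzky showed that the disk $|a|\le\frac14$ is one. W. T. Scott and H. S. Wall (\cite{SW}) replaced the disk by any bounded part of the parabolic region $|a|-\re a\le\frac12$, and showed that this region contains every convergence set symmetric about the real axis. The tilted regions
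$$
|a|-\re(ae^{-2i\alpha})\le\tfrac12\cos^2\alpha,\qquad |\alpha|<\tfrac\pi2,
$$
appeared in \cite{PW,LT}, and W. J. Thron proved in \cite{T1} that their bounded parts are uniform convergence sets. Further families were obtained in \cite{JaT,LR}, and L. Lorentzen showed in \cite{L} that convergence always extends from a set to its closure.

This leads to the following question.\footnote{The question is not ours. We remember it as a conjecture of Thron, but have not been able to trace its first printed statement; the survey \cite{T2} and \cite{JT}, Chapter 4, give the background. We know of no earlier answer.}

\vskip .05in
{\bf Question.} Is every bounded convergence region a uniform convergence region?
\vskip .05in

By the results just quoted, the answer is positive for regions inside one of the parabolas, and hence for all regions symmetric about the real axis. Our main result is that in general it is negative, even for convex regions arbitrarily close to Worpitzky's disk.

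\begin{theorem}\label{main}
For every $0<\eta<\frac14$ there is a compact convex set $E$ with
$$
\{|a|\le\tfrac14-\eta\}\subset E\subset\{|a|\le\tfrac14+\eta\}
$$
which has the following properties.

(i) $E$ is a convergence set.

(ii) For every sequence of positive numbers $\delta_n\to0$ there is a continued fraction with elements in $E$ such that $|f_n-f|>\delta_n$ for infinitely many $n$. In particular, $E$ is not a uniform convergence set.
\end{theorem}

The second theorem says that nothing of this kind can happen away from the boundary.

\begin{theorem}\label{interior}
The following conditions on an open set $U\subset\C$ are equivalent.

(i) Every periodic continued fraction with elements in $U$ converges in $\C\cup\{\infty\}$.

(ii) The denominators $B_n$, $n\ge0$, never vanish for elements in $U$.

(iii) For every compact $F\subset U$ there are $M>0$ and $0<\lambda<1$ such that every continued fraction with elements in $F$ converges, with $|f_n-f|\le M\lambda^n$.
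\end{theorem}

The slow convergence in Theorem \ref{main} comes from an element which sends an attracting periodic orbit to a repelling one. This mechanism is known for general matrix products: it is a heteroclinic connection in the sense of A. Avila, J. Bochi and J.-C. Yoccoz (\cite{ABY}), and finite sets of matrices whose infinite products converge non-uniformly occur in \cite{DL}. The difficulty is to realize it by continued fractions $K(a_n/1)$ and to keep convergence on the entire convex hull of the elements involved.

For this we need a convergence criterion. Call a closed set $Y\subset\C\setminus\{0\}$ {\it radial} if for every $R$ there is $0<\theta<\frac\pi2$ such that
\begin{equation}\label{cone}
y(1+\zeta)\in Y\quad\text{whenever}\quad y\in Y,\ |y|\le R,\ |\zeta|\le\theta,\ |\arg\zeta|\le\theta.
\end{equation}

\begin{theorem}\label{radial}
Let $Y$ be a radial set containing $1$ in its interior. Let $E$ be a bounded set such that $1+a/y\in Y$ for all $a\in E$, $y\in Y$. Then $E$ is a convergence set.
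\end{theorem}

For a half-plane $Y$ this is the parabola theorem for bounded elements. The proof follows the dichotomy used by K. L. Hillam and Thron for disks (\cite{HT}): either the nested images of $Y$ shrink to a point, or the continued fraction converges absolutely. However, we do not use the geometry of circles.

Section 2 collects classical formulas. Theorem \ref{radial} is proved in Section 3. In Section 4 we apply it to a half-plane with a small dent, and obtain Theorem \ref{main}. Section 5 contains the proof of Theorem \ref{interior}.

\section{Preliminaries}

The material of this section is standard; see \cite{JT,LW}. For sets $X,X'\subset\C$ we write $X^\circ$ for the interior of $X$, and $XX'$ for the set of products $xx'$ with $x\in X$, $x'\in X'$.

\subsection{M\"obius maps and continuants}
It is convenient to change sign and put $c_n:=-a_n$. Let
$$
t_c(y):=1-\frac cy,\qquad T_n:=t_{c_1}\circ\cdots\circ t_{c_n},\qquad \iota(y):=1-y.
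$$
Then
\begin{equation}\label{approx}
1+f_n=T_n(1)=T_{n+1}(\infty).
\end{equation}
If $c=yw$, then
\begin{equation}\label{pair}
t_c(y)=1-w,\qquad t_c'(y)=\frac wy.
\end{equation}
Also $t_c^{-1}=\iota t_c\iota$. So if $P$ is a composition of maps $t_c$, then the composition of the same maps in the opposite order is
\begin{equation}\label{reverse}
P^*=\iota P^{-1}\iota.
\end{equation}

Let $\mathcal K(c_1,\ldots,c_n):=A_n+B_n$ be the continuant. It is the sum of $\prod_{j\in J}(-c_j)$ over all $J\subset\{1,\ldots,n\}$ without two consecutive members. We have
\begin{equation}\label{cont}
B_n=\mathcal K(c_2,\ldots,c_n),\qquad
T_n(1)=\frac{\mathcal K(c_1,\ldots,c_n)}{\mathcal K(c_2,\ldots,c_n)}.
\end{equation}

\subsection{Products of half-planes}
Consider the convex function
$$
N(c):=|c|+\re c=2(\re\sqrt c)^2.
$$
For nonzero $w,w'$ it satisfies
\begin{equation}\label{Nid}
N(ww')=2\re w\,\re w'+|w||w'|\bigl(1-\cos(\arg w-\arg w')\bigr).
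\end{equation}
For $y\ne0$ and $|\chi|<\frac\pi2$ put
$$
H(y,\chi):=\{yz:\ \re(e^{i\chi}z)\ge\cos\chi\}.
$$
This is the closed half-plane whose boundary passes through $y$ and whose inner unit normal $\nu$ satisfies $\arg(y/\nu)=\chi$. It does not contain $0$. The next lemma is the computation behind the parabola theorem.

\begin{lemma}\label{half}
Let $H=H(y,\chi)$ and $H'=H(y',\chi)$, with the same $\chi$.

(i) $yy'z^2\in HH'$ if and only if $|\re(e^{i\chi}z)|\ge\cos\chi$.

(ii) The only pair in $H\times H'$ with product $yy'$ is $(y,y')$. In particular, $yy'\notin H^\circ H'^\circ$.

(iii) For any $X\subset\C\setminus\{0\}$, the sets $XH$ and $XH^\circ$ have convex complements.
\end{lemma}

\begin{proof}
The points of $H$, $H'$ are $ye^{-i\chi}w$, $y'e^{-i\chi}w'$ with $\re w,\re w'\ge\cos\chi$. By \eqref{Nid}, $N(ww')\ge2\cos^2\chi$, and equality forces $w=w'$. This gives (ii) and the direct implication in (i). For the converse take $w=w'=\pm e^{i\chi}z$. Finally, the sets in (iii) are unions of half-planes.
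\end{proof}

\section{Convergence for radial value regions}

\subsection{Proof of Theorem \ref{radial}}
Choose $m,r>0$ such that $|a|\le m$ on $E$, $|y|\ge r$ on $Y$, and $Y$ contains the disk $|y-1|\le r$. For $c\in-E$, the set $t_c(Y)$ lies in $Y$ and in the disk $|y-1|\le m/r$. So for any sequence of elements in $E$, the sets $Y_n:=T_n(Y)$, $n\ge1$, are bounded and decreasing.

By \eqref{cone}, $Y$ contains the ray $[1,\infty)$, together with a small sector at each of its points. Hence $p_n:=T_n(\infty)$ lies in the closure of $Y_n$. By \eqref{approx}, we must show that $p_n$ converges. This is clear if $\operatorname{diam}Y_n\to0$, so assume that these diameters are bounded away from zero.

Write
$$
T_n(y)=p_n+\frac{b_n}{y-q_n}.
$$
The pole $q_n$ is not in $Y$, and $q_1=0$, $q_{n+1}=c_{n+1}/(1-q_n)$. Thus $|1-q_n|\ge r$ and $|q_n|\le m/r$. It follows that
$$
|p_{n+1}-p_n|=|T_n(1)-T_n(\infty)|\le|b_n|/r,
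$$
so it is enough to prove that $\sum|b_n|<\infty$. Put
$$
d_n:=\operatorname{dist}(q_n,Y),\qquad
R_n:=\sup_{y\in Y}|T_n(y)-p_n|=\frac{|b_n|}{d_n}.
$$
Since $R_n\le\operatorname{diam}Y_n\le2R_n$, the numbers $R_n$ lie between two positive constants.

\begin{lemma}\label{dzero}
We have $d_n\to0$.
\end{lemma}

\begin{proof}
Take a closed disk $\Delta\subset Y$ on which $|y-1|>m/r$. Then $T_n(\Delta)\subset Y_n\setminus Y_{n+1}$, so these are disjoint subsets of the bounded set $Y_1$. As the $q_n$ are bounded, the area of $T_n(\Delta)$ is at least a positive constant times $|b_n|^2$. Hence $b_n\to0$.
\end{proof}

\begin{lemma}\label{decr}
There is $k>0$ such that $R_{n+1}\le(1-kd_{n+1})R_n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $q=q_{n+1}$, $d=d_{n+1}$, and let $w\in Y$ satisfy $|w-q|=d$. Since $p_n=T_{n+1}(0)$ and $T_{n+1}(w)\in Y_n$, we have
\begin{equation}\label{Rineq}
R_n\ge|T_{n+1}(w)-T_{n+1}(0)|=\frac{|b_{n+1}||w|}{|q||w-q|}=R_{n+1}\frac{|w|}{|q|}.
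\end{equation}
Let $\theta$ correspond to $R:=m/r+1$ in \eqref{cone}. By Lemma \ref{dzero}, for large $n$ we have $|w|\le R$ and $d\le r\sin\theta$. Since $w$ is a nearest point, $|w(1+\zeta)-q|\ge|w-q|$ for small $\zeta$ with $|\arg\zeta|\le\theta$. Therefore $\re\bigl(e^{\pm i\theta}w\,\overline{(w-q)}\bigr)\ge0$, which gives $\re\bigl(w\,\overline{(w-q)}\bigr)\ge|w|d\sin\theta$. So
$$
|q|^2\le|w|^2-2|w|d\sin\theta+d^2\le|w|^2-|w|d\sin\theta.
$$
Thus $|q|/|w|\le1-kd$ with $k=\frac{\sin\theta}{2R}$, and \eqref{Rineq} gives the claim.
\end{proof}

As $R_n$ does not tend to $0$, Lemma \ref{decr} implies that $\sum d_n<\infty$. Hence $\sum|b_n|=\sum R_nd_n<\infty$, which proves Theorem \ref{radial}.

\subsection{Regions bounded by graphs}
Call a function $g:\R\to\R$ {\it admissible} if it is odd, constant on $[1,\infty)$, and both $\sup|g|$ and the Lipschitz constant of $g$ are less than $\frac1{10}$. Put
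$$
Y_g:=\{y\in\C:\ \re y\ge\tfrac12+g(\im y)\}.
$$
Since $g$ is odd, we have
\begin{equation}\label{sym}
Y_g=\iota(\C\setminus Y_g^\circ).
\end{equation}

\begin{corollary}\label{graph}
Let $g$ be admissible, and let $C$ be a bounded set disjoint from $Y_g^\circ Y_g^\circ$. Then $-C$ is a convergence set.
\end{corollary}

\begin{proof}
If $c\in C$ and $y\in Y_g^\circ$ then $c/y\notin Y_g^\circ$, so $t_c(y)\in Y_g$ by \eqref{sym}. By continuity, $t_c(Y_g)\subset Y_g$. Also $1\in Y_g^\circ$, and $\re y\ge\frac25$ on $Y_g$.

It remains to check \eqref{cone}. Let $v=y\zeta$. If $|\im y|\le2$ then $|\im y|\le5\re y$, so for small $\theta$ we get $|\im v|\le10\re v$, and $y+v\in Y_g$. If $|\im y|\ge2$, then for $\theta$ small in terms of $R$ we get $\re v\ge0$ and $|v|\le1$. In this case $g(\im(y+v))=g(\im y)$, so again $y+v\in Y_g$.
\end{proof}

\section{A convex convergence region which is not uniform}

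We first construct $Y_g$ and a convex set $C$ which touches $Y_gY_g$ at exactly four points. Then we split the contacts by a much smaller perturbation, which creates the periodic orbits we need.

\subsection{A model inequality}
Let $h$ be the odd function with
$$
h(\phi)=\min(6\phi,\ 2\phi+8,\ 18),\qquad\phi\ge0.
$$
Its corners are at $\pm2,\pm5$. Put $u(\phi):=\frac12\phi^2+h(\phi)$.

\begin{lemma}\label{model}
Let $\phi,\phi'\in\R$ and $m=\frac12(\phi+\phi')$. Suppose that $-6\le m\le3$ and
$$
\tfrac12\bigl(u(\phi)+u(\phi')\bigr)\le(m+6)(m-1).
$$
Then either $\phi=\phi'=-6$ or $\{\phi,\phi'\}=\{0,6\}$.
\end{lemma}

\begin{proof}
On $(-\infty,0]$ the function $u$ is strictly convex, and $u'(0)=6$. For $\phi\ge0$ we have
$$
u(\phi)-6\phi=\tfrac12\min\bigl(\phi^2,(\phi-4)^2,(\phi-6)^2\bigr).
$$
So the function $\psi$ equal to $u$ on $(-\infty,0]$ and to $6\phi$ on $[0,\infty)$ is convex, and $\psi\le u$. Hence $\psi(m)\le(m+6)(m-1)$.

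The function $\psi(x)-(x+6)(x-1)$ takes the values $0,\frac12,2,6,0$ at $x=-6,-5,-2,0,3$, and is concave between consecutive points of this list. Thus $m=-6$ or $m=3$, and all the inequalities are equalities. If $m=-6$, strict convexity gives $\phi=\phi'$. If $m=3$, then $\phi,\phi'$ are zeros of the nonnegative function $u(x)-6x$. So they belong to $\{0,4,6\}$, and their sum is $6$.
\end{proof}

\subsection{A convex set with four contacts}\label{four}
Fix $0<\tau<\frac14$ with $\tau^2<\eta$, and set
$$
y_*:=\tfrac12+i\tau,\qquad\kappa:=\re(1/y_*)>0,\qquad D:=\{|c|\le\tfrac14-\eta\}.
$$
For small $\eps>0$ let $g$ be the odd function which is linear on $[-\frac\tau2,\frac\tau2]$ and satisfies
$$
g(s)=\kappa\eps^2h\Bigl(\frac{s-\tau}\eps\Bigr),\qquad s\ge\tfrac\tau2.
$$
It is admissible; let $Y:=Y_g$. In this subsection all estimates refer to $\eps\to0$.

We say that the point $y_*+i\eps\phi+\kappa\eps^2\xi$, where $\phi,\xi\in\R$, has {\it upper coordinates} $(\phi,\xi)$. {\it Lower coordinates} are defined by the same formula with $\overline y_*$ in place of $y_*$. If $y$ has upper coordinates $(\phi,\xi)$, then $1-y$ has lower coordinates $(-\phi,-\xi)$. Since $h$ is odd, in both systems $Y$ is given for bounded $\phi$ by the inequality $\xi\ge h(\phi)$.

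Let $H_0,H_1,H_2$ be the half-planes given in upper coordinates by
$$
\xi\ge-18,\qquad\xi\ge6\phi,\qquad\xi\ge18.
$$
Their inner unit normals are $\nu_0=\nu_2=1$ and $\nu_1$, a positive multiple of $1-6i\kappa\eps$. Put $H_j':=\iota(\C\setminus H_j^\circ)$. For points $y_j\in\partial H_j$ we have
$$
H_j=H(y_j,\chi_j),\quad H_j'=H(1-y_j,\chi_j'),\quad\text{where}\quad
\chi_j:=\arg\frac{y_j}{\nu_j},\quad\chi_j':=\arg\frac{1-y_j}{\nu_j}.
$$
Take $y_1:=y_*$, and determine $y_0,y_2$ by the conditions
$$
\chi_0'=\chi_1',\qquad\chi_2=\chi_1.
$$
For a point $y$ with bounded upper coordinates,
$$
\arg y=\arg y_*+\kappa\eps\phi+O(\eps^2),\qquad
\arg(1-y)=-\arg y_*-\kappa\eps\phi+O(\eps^2).
$$
So up to $O(\eps)$, the upper coordinates of $y_0,y_1,y_2$ are
\begin{equation}\label{coords}
(-6,-18),\qquad(0,0),\qquad(6,18),
\end{equation}
and these are also the lower coordinates of $1-y_2,1-y_1,1-y_0$. In particular, $Y$ coincides with $H_j$ within distance $\eps/2$ of $y_j$, and with $H_j'$ within distance $\eps/2$ of $1-y_j$.

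We call
$$
(y_0,y_0),\qquad(1-y_0,1-y_1),\qquad(y_1,y_2),\qquad(1-y_2,1-y_2)
$$
the {\it contact pairs}, and denote their products by $\gamma_0,\gamma_1,\gamma_2,\gamma_3$. The corresponding products of half-planes are
$$
\Pi_0:=H_0H_0,\qquad\Pi_1:=H_0'H_1',\qquad\Pi_2:=H_1H_2,\qquad\Pi_3:=H_2'H_2',
$$
and Lemma \ref{half} applies to each of them. Let $C$ be the convex hull of $D$ and the points $\gamma_j$, and let $\Delta_j$ be the disk $|c-\gamma_j|\le\eps/10$.

\begin{proposition}\label{contacts}
For sufficiently small $\eps$ the following holds.

(i) The set $C\cap\partial\Delta_j$ is disjoint from $\Pi_j$ for each $j$.

(ii) If $y,y'\in Y$ and $yy'\in C$, then $(y,y')$ is a contact pair, up to order.
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that any pair $y,y'\in Y$ with $c:=yy'\in C$ lies, up to order, within $o(\eps)$ of a contact pair. It suffices to take such pairs along an arbitrary sequence $\eps\to0$ and prove the claim for a subsequence. Write
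$$
c=\lambda_+c_++\lambda_-c_-+\lambda_0d,\qquad
c_+\in[\gamma_0,\gamma_2],\quad c_-\in[\gamma_3,\gamma_1],\quad d\in D,
$$
with nonnegative coefficients adding up to $1$. Since $\re y,\re y'\ge\frac12-18\kappa\eps^2$, formula \eqref{Nid} gives $N(c)\ge\frac12-O(\eps^2)$. It also gives $N(\gamma_j)=\frac12+O(\eps^2)$, so $N(c_\pm)\le\frac12+O(\eps^2)$, while $N(d)\le\frac12-2\eta$. The points $c_\pm$ tend to $y_*^2$ and $\overline y_*^2$, which have different arguments. Hence
$$
|\lambda_+c_++\lambda_-c_-|\le\lambda_+|c_+|+\lambda_-|c_-|-k\lambda_+\lambda_-
$$
with $k>0$ independent of $\eps$. Consequently,
$$
\tfrac12-O(\eps^2)\le N(c)\le\tfrac12+O(\eps^2)-k\lambda_+\lambda_--2\eta\lambda_0.
$$
So $\lambda_0$ and the smaller of $\lambda_\pm$ are $O(\eps^2)$. We assume that $\lambda_-=O(\eps^2)$ and use upper coordinates. By \eqref{coords}, the other case is identical in lower coordinates.

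Now $c=c_++O(\eps^2)$, and both $N(c)$ and $N(c_+)$ are $\frac12+O(\eps^2)$. By convexity of $N$,
\begin{equation}\label{Ncomp}
N(c)\le\lambda_+N(c_+)+(1-\lambda_+)\bigl(\tfrac12+O(\eps^2)\bigr)=N(c_+)+O(\eps^4).
\end{equation}
Moreover, \eqref{Nid} shows that $\re y,\re y'=\frac12+O(\eps^2)$ and $\arg y-\arg y'=O(\eps)$. The mean of these two arguments is $\frac12\arg c=\arg y_*+O(\eps)$. Thus $y,y'$ have bounded coordinates $(\phi,\xi)$, $(\phi',\xi')$, with $\xi\ge h(\phi)$ and $\xi'\ge h(\phi')$.

If $w,w'$ have bounded coordinates and $\im(w-w')=\eps x$, then for $0\le s\le1$ the principal square roots satisfy
\begin{align*}
\sqrt{ww'}&=\frac{w+w'}2+\frac{\eps^2x^2}{8y_*}+O(\eps^3),\\
\sqrt{(1-s)w^2+sw'^2}&=(1-s)w+sw'-\frac{s(1-s)\eps^2x^2}{2y_*}+O(\eps^3).
\end{align*}
By the first formula, up to $O(\eps)$ the points $\sqrt c,\sqrt{\gamma_0},\sqrt{\gamma_2}$ have coordinates
$$
\Bigl(\frac{\phi+\phi'}2,\ \frac{\xi+\xi'}2+\frac{(\phi-\phi')^2}8\Bigr),\qquad(-6,-18),\qquad\bigl(3,\tfrac{27}2\bigr).
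$$
Write $c_+=(1-s)\gamma_0+s\gamma_2$ and $m:=9s-6\in[-6,3]$. By the second formula, up to $O(\eps)$ the point $\sqrt{c_+}$ has coordinates
$$
\Bigl(m,\ -18+\tfrac{63}2s-\tfrac{81}2s(1-s)\Bigr)=\Bigl(m,\ (m+6)(m-1)-\tfrac12m^2\Bigr).
$$
Pass to a subsequence along which all coordinates converge. In the limit, the relation $c=c_++O(\eps^2)$ gives $m=\frac12(\phi+\phi')$, and \eqref{Ncomp} gives
$$
\frac{u(\phi)+u(\phi')}2\le\frac{\xi+\xi'}2+\frac{(\phi-\phi')^2}8+\frac{m^2}2\le(m+6)(m-1).
$$
So the claim follows from Lemma \ref{model} and \eqref{coords}.

{\bf Step 2.} For small $\eps$ the points $\gamma_j$ are at distance more than $\eps$ from each other and from $D$. Let $(w,w')$ be the $j$-th contact pair, and let $c\in\Delta_j\cap\Pi_j$. Write $c=\gamma_jz^2$ with $z$ close to $1$. By Lemma \ref{half}(i), the points $wz,w'z$ lie in the two half-planes defining $\Pi_j$. They are within $\eps/2$ of $w,w'$, so they lie in $Y$, and $c\in YY$. But by Step 1, $C\cap YY$ does not meet $\partial\Delta_j$. This proves (i).

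The only possible extreme point of $C$ in $\Delta_j$ is $\gamma_j$. Hence $C\cap\Delta_j$ is the convex hull of $\gamma_j$ and $C\cap\partial\Delta_j$. By Lemma \ref{half}, the complement of $\Pi_j$ is an open convex set with $\gamma_j$ on its boundary. So (i) implies that
$$
C\cap\Delta_j\cap\Pi_j=\{\gamma_j\}.
$$
If $y,y'$ are as in (ii), then by Step 1, for some $j$ they lie in the half-planes defining $\Pi_j$, and $yy'\in\Delta_j$. Thus $yy'=\gamma_j$, and (ii) follows from Lemma \ref{half}(ii).
\end{proof}

From now on $\eps$ is fixed, so small that Proposition \ref{contacts} holds and $|\gamma_j|<\frac14+\eta$ for all $j$. The latter is possible since $|y_*|^2=\frac14+\tau^2$.

\subsection{Splitting the contacts}
We will use the next lemma at $y_0$ and at $1-y_2$.

\begin{lemma}\label{turn}
Let $|\nu|=1$, and suppose that $\chi=\arg(y/\nu)$ and $\chi'=\arg((1-y)/\nu)$ lie in $(-\frac\pi2,\frac\pi2)$. Let $H=H(y,\chi)$. For every $\wt\chi\ne\chi'$ close enough to $\chi'$ there is a nondegenerate arc of the circle
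\begin{equation}\label{circle}
\arg\frac{1-\wt y}{\wt y}=\wt\chi-\chi,
\end{equation}
shrinking to $y$ as $\wt\chi\to\chi'$, such that for $\wt y$ on this arc the half-plane $\wt H:=H(\wt y,\chi)$ has the following properties.

(i) $\iota(\C\setminus\wt H^\circ)=H(1-\wt y,\wt\chi)$.

(ii) None of $y^2$, $y\wt y$, $\wt y^2$ lies in $(H^\circ\cup\wt H^\circ)(H^\circ\cup\wt H^\circ)$.
\end{lemma}

\begin{proof}
The half-plane $\iota(\C\setminus\wt H^\circ)$ has the same inner normal as $\wt H$, so (i) follows from \eqref{circle}.

For small real $s$ put $\omega=\exp(ise^{-i\chi})$ and $\wt y=y\omega^2$. The derivative of the left side of \eqref{circle} at $s=0$ is
$$
-2|y|\re\Bigl(\frac\nu y+\frac\nu{1-y}\Bigr)\ne0,
$$
so \eqref{circle} has a small solution $s\ne0$. For $k=\pm1,\pm2$ we have $\re(e^{i\chi}\omega^k)=(1-\frac12k^2s^2)\cos\chi+O(s^3)$. Hence
\begin{equation}\label{strict}
0<\re(e^{i\chi}\omega^k)<\cos\chi,\qquad k=\pm1,\pm2.
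\end{equation}
These inequalities persist, with $\omega=\sqrt{\wt y/y}$, when $\wt y$ moves along a short arc of the circle \eqref{circle}.

The ratio of any two of the numbers $y^2,y\wt y,\wt y^2$ is $\omega^{2k}$ with $|k|\le2$. So each of them avoids each of the sets $H^\circ H^\circ$, $H^\circ\wt H^\circ$, $\wt H^\circ\wt H^\circ$. Indeed, for $k\ne0$ this follows from \eqref{strict} and Lemma \ref{half}(i), and for $k=0$ from Lemma \ref{half}(ii).
\end{proof}

Let $\wt y_1\ne y_1$ be a point of $\partial H_1$ close to $y_1$. Then
$$
H_1=H(\wt y_1,\wt\chi_1),\qquad H_1'=H(1-\wt y_1,\wt\chi_1'),
$$
where $\wt\chi_1,\wt\chi_1'$ are close to $\chi_1=\chi_2$ and $\chi_1'=\chi_0'$, respectively, and different from them. Apply Lemma \ref{turn} to $y_0$ with $\wt\chi=\wt\chi_1'$, and to $1-y_2$ with $\wt\chi=\wt\chi_1$. We get points $\wt y_0$, $1-\wt y_2$ and half-planes
\begin{align*}
\wt H_0&=H(\wt y_0,\chi_0),&\wt H_0'&=H(1-\wt y_0,\wt\chi_1'),\\
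\wt H_2&=H(\wt y_2,\wt\chi_1),&\wt H_2'&=H(1-\wt y_2,\chi_2'),
\end{align*}
with $\wt H_j'=\iota(\C\setminus\wt H_j^\circ)$. Put
\begin{equation}\label{mu}
\rho_j:=\frac{1-y_j}{y_j},\qquad\wt\rho_j:=\frac{1-\wt y_j}{\wt y_j},\qquad
\mu:=\frac{\rho_0\wt\rho_1\rho_2}{\wt\rho_0\rho_1\wt\rho_2}.
\end{equation}
Moving $\wt y_0$ along its arc changes $|\wt\rho_0|$ and none of the other factors. We choose $\wt y_0$ so that
\begin{equation}\label{notone}
|\mu|\ne1.
\end{equation}
Define the finite sets
\begin{align*}
S_0&:=\{y_0^2,\ y_0\wt y_0,\ \wt y_0^2\},&
S_1&:=\{(1-y_0)(1-y_1),\ (1-\wt y_0)(1-\wt y_1)\},\\
S_2&:=\{y_1y_2,\ \wt y_1\wt y_2\},&
S_3&:=\{(1-y_2)(1-\wt y_2)\},
\end{align*}
and let $\wt C$ be the convex hull of $D\cup S_0\cup S_1\cup S_2\cup S_3$. As $\wt y_1\to y_1$, the set $S_j$ shrinks to $\gamma_j$, and $\wt C\to C$ in the Hausdorff metric.

\begin{proposition}\label{conv}
If $\wt y_1$ is sufficiently close to $y_1$, then $-\wt C$ is a convergence set.
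\end{proposition}

\begin{proof}
For $j=0,2$ write $\wt H_j=\{\re y\ge\frac12+\ell_j(\im y)\}$ with $\ell_j$ affine. Fix Lipschitz functions $\beta_j:\R\to[0,1]$ equal to $1$ within $\eps/4$ of $\im y_j$ and vanishing at distance more than $\eps/2$ from it. Let $\wt g$ be the odd function equal to
$$
g+\beta_0\min(0,\ell_0-g)+\beta_2\max(0,\ell_2-g)
$$
on $[0,\infty)$. As $\wt y_1\to y_1$, the function $\wt g-g$ tends to $0$ in the Lipschitz norm, so $\wt g$ is eventually admissible. Let $\wt Y:=Y_{\wt g}$. In fixed neighborhoods of the points
$$
y_0,\qquad y_1,\qquad y_2,\qquad1-y_0,\qquad1-y_1,\qquad1-y_2,
$$
the set $\wt Y^\circ$ coincides, by \eqref{sym}, with
$$
H_0^\circ\cup\wt H_0^\circ,\quad H_1^\circ,\quad H_2^\circ\cap\wt H_2^\circ,\quad
H_0'^\circ\cap\wt H_0'^\circ,\quad H_1'^\circ,\quad H_2'^\circ\cup\wt H_2'^\circ.
$$
Accordingly, put
\begin{align*}
Z_0&:=(H_0^\circ\cup\wt H_0^\circ)(H_0^\circ\cup\wt H_0^\circ),&
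Z_1&:=(H_0'^\circ\cap\wt H_0'^\circ)H_1'^\circ,\\
Z_2&:=H_1^\circ(H_2^\circ\cap\wt H_2^\circ),&
Z_3&:=(H_2'^\circ\cup\wt H_2'^\circ)(H_2'^\circ\cup\wt H_2'^\circ).
\end{align*}
By Lemma \ref{half}(iii), each $Z_j$ has convex complement. We claim that for $\wt y_1$ close to $y_1$,
\begin{equation}\label{local}
\wt C\cap\Delta_j\cap Z_j=\emptyset.
\end{equation}
Since $\wt C\cap\Delta_j$ is the convex hull of $S_j$ and $\wt C\cap\partial\Delta_j$, it is enough to check that $Z_j$ misses these two sets.

For $S_0,S_3$ this is Lemma \ref{turn}(ii). For $S_2$, note that $Z_2$ lies in both $H_1^\circ H_2^\circ$ and $H_1^\circ\wt H_2^\circ$. By Lemma \ref{half}(ii), the first of these sets omits $y_1y_2$ and the second omits $\wt y_1\wt y_2$. The case of $S_1$ is the same.

Next, $Z_j$ is covered by at most three sets of the form $H(w,\chi)H(w',\chi)$, whose parameters $w,w',\chi$ tend to those of $\Pi_j$. By Lemma \ref{half}(i), any limit of points of $Z_j$ lies in $\Pi_j$. So by compactness and Proposition \ref{contacts}(i), $Z_j$ eventually misses $\wt C\cap\partial\Delta_j$. This proves \eqref{local}.

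Now suppose that for a sequence $\wt y_1\to y_1$ there exist $y,y'\in\wt Y^\circ$ with $yy'\in\wt C$. These points are bounded, since $|y|,|y'|\ge\frac25$. By Proposition \ref{contacts}(ii), a subsequence of the pairs converges, up to order, to a contact pair, say the $j$-th one. Then eventually $yy'\in\wt C\cap\Delta_j\cap Z_j$, contradicting \eqref{local}. Thus $\wt C$ is disjoint from $\wt Y^\circ\wt Y^\circ$ for $\wt y_1$ close to $y_1$, and Corollary \ref{graph} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $E:=-\wt C$, with $\wt y_1$ so close to $y_1$ that Proposition \ref{conv} holds and $|c|\le\frac14+\eta$ on $\wt C$. It remains to prove (ii).

Interchanging $y_j$ with $\wt y_j$ for $j=0,1,2$ preserves each of the sets $S_0,\ldots,S_3$ and replaces $\mu$ by $1/\mu$. Below we use only these sets and the fact that $E$ is a convergence set. So by \eqref{notone} we may assume that $|\mu|<1$. Let
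$$
P:=t_{(1-y_0)(1-y_1)}\circ t_{y_1y_2}\circ t_{(1-y_2)(1-\wt y_2)}\circ
t_{\wt y_1\wt y_2}\circ t_{(1-\wt y_0)(1-\wt y_1)}\circ t_{y_0\wt y_0}.
$$
By \eqref{pair}, these six maps, applied from right to left, send
$$
y_0\mapsto1-\wt y_0\mapsto\wt y_1\mapsto1-\wt y_2\mapsto y_2\mapsto1-y_1\mapsto y_0,
$$
and
$$
P'(y_0)=\frac{\wt y_0}{y_0}\cdot\frac{1-\wt y_1}{1-\wt y_0}\cdot\frac{\wt y_2}{\wt y_1}\cdot
\frac{1-y_2}{1-\wt y_2}\cdot\frac{y_1}{y_2}\cdot\frac{1-y_0}{1-y_1}=\mu.
$$
Consider the composition of $12n+1$ maps $t_c$, $c\in\wt C$, given by
$$
W_n:=(P^*)^n\circ t_{y_0^2}\circ P^n.
$$

\begin{lemma}\label{limit}
The sequence $W_n$ converges to an invertible M\"obius transformation $W$.
\end{lemma}

\begin{proof}
By \eqref{reverse}, $W_n=\iota P^{-n}JP^n$, where $J(y)=y_0^2/y$. Choose a projective coordinate $z$ in which $y_0$ is the origin and $P(z)=\mu z$. Since $J$ fixes $y_0$ with derivative $-1$, it has the form $z\mapsto-z/(1+bz)$. Thus $P^{-n}JP^n$ is the map $z\mapsto-z/(1+b\mu^nz)$, which tends to $z\mapsto-z$.
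\end{proof}

Given $\delta_n\to0$, we form the continued fraction corresponding to $W_{n_1}W_{n_2}\cdots$, choosing the $n_k$ inductively. Let $G=W_{n_1}\cdots W_{n_{k-1}}$, and let $l(n)$ be the total number of maps $t_c$ in $GW_n$. By \eqref{approx}, the points $GW_n(1)$ and $GW_n(\infty)$ are $1+f_{l(n)}$ and $1+f_{l(n)-1}$. By Lemma \ref{limit}, they tend to distinct points of the Riemann sphere as $n\to\infty$. So we can choose $n_k$ such that for $l=l(n_k)$
$$
|f_l-f_{l-1}|>\delta_l+\delta_{l-1}.
$$
The resulting continued fraction converges by (i). For every $k$, at least one of the inequalities $|f_l-f|>\delta_l$, $|f_{l-1}-f|>\delta_{l-1}$ holds. This finishes the proof of Theorem \ref{main}.

\begin{remark}
The proof uses only seven points of $E$. Each $W_n$ is a limit of compositions with elements in $E^\circ$, so the open convex region $E^\circ$ is not a uniform convergence set either.

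The proof also shows that the value $f$ is a discontinuous function of the sequence of elements, for the product topology. Indeed, append to $W_n$ a fixed continued fraction with value $v$. The sequences of elements tend to the periodic sequence defined by $P^*$, while the values tend to $W(1+v)-1$, which depends on $v$.
\end{remark}

\section{Behavior in the interior of a convergence region}

\subsection{Proof of Theorem \ref{interior}}
Put $V:=-U$. The implication (iii)$\Rightarrow$(i) is trivial.

Suppose that (ii) fails. Take a shortest string of nonzero $c_1,\ldots,c_n\in V$ with vanishing continuant. By \eqref{cont}, $T_n(1)=0$. So for any nonzero $c_0,c\in V$ the map $P:=t_{c_0}T_nt_c$ fixes $\infty$, i.e., $P(y)=\alpha y+\beta$. Since $t_c(y)=t_1(y/c)$, the coefficient $\alpha$ is proportional to $1/c$. As $V$ is open, we may arrange that $|\alpha|\ne1$. Replacing $P$ by $P^*$ if necessary, we may assume by \eqref{reverse} that $|\alpha|<1$. Then $P^k(\infty)=\infty$ for all $k$, while $P^k(1)$ stays bounded. By \eqref{approx}, the periodic continued fraction defined by $P$ diverges (this is the classical Thiele oscillation). Thus (i) implies (ii).

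Now assume (ii). A continuant with some zero entries is a product of continuants without them. So by \eqref{cont}, for all $c_1,\ldots,c_n\in V$ the value $T_n(1)$ is finite and nonzero, and it is holomorphic on $V^n$. Moreover, it never lies in $V$, since $t_c(c)=0$.

Let $F\subset V$ be compact. Choose $r>0$ such that the closed $2r$-neighborhood of $F$ lies in $V$. Let $F_r$ be the closed $r$-neighborhood of $F$, and $m:=\max_{c\in F_r}|c|$.

\begin{lemma}\label{bound}
For $n\ge0$ and $c_1,\ldots,c_n\in F_r$ we have
$$
\frac r{r+m}\le|T_n(1)|\le L:=1+\frac{m(r+m)}r.
$$
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Otherwise $T_n(1)=(y-c_1)/y$, where $y=t_{c_2}\cdots t_{c_n}(1)\notin V$. Thus $|y-c_1|\ge r$ and $|y|\le|y-c_1|+m$, which gives the lower bound. Applying the lower bound to $y$, we get the upper one.
\end{proof}

For $c_1,\ldots,c_n\in F\setminus\{0\}$ and $0\le k\le n$ put
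$$
w_k:=t_{c_{k+1}}\cdots t_{c_n}(1),\qquad\pi_k:=|T_k'(w_k)|=\prod_{j=1}^k\frac{|c_j|}{|w_j|^2}.
$$
To bound these derivatives we use a Cauchy estimate on a zero-free polydisk. This device is known from the study of spin systems; see, e.g., \cite{CLV}.

\begin{lemma}\label{decay}
We have $\pi_k\le Q(1-Q^{-1})^k$, where $Q:=1+(1+m)L^2/r$.
\end{lemma}

\begin{proof}
Restrict $T_n(1)$ to the disk $(c_k+\zeta e^{i\theta_k})_{k\le n}$, $|\zeta|\le r$. Choosing the $\theta_k$ suitably, we obtain from Lemma \ref{bound} and the Cauchy estimate that
$$
\sum_{k=1}^n\frac{\pi_{k-1}}{|w_k|}=\sum_{k=1}^n\Bigl|\frac{\partial T_n(1)}{\partial c_k}\Bigr|\le\frac Lr.
$$
Since $|w_k|\le L$ and $\pi_n\le m\pi_{n-1}$, it follows that $\sum_{k=0}^n\pi_k\le Q$. Let $\sigma_j:=\sum_{k=j}^n\pi_k$. The same estimate for the string $c_{j+1},\ldots,c_n$ gives $\sigma_j\le Q\pi_j$. Hence $\sigma_{j+1}\le(1-Q^{-1})\sigma_j$, which implies the lemma.
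\end{proof}

Any M\"obius map $T$ satisfies $(T(x)-T(y))^2=(x-y)^2T'(x)T'(y)$. Therefore
$$
|f_n-f_{n-1}|^2=|c_n|^2\,|T_{n-1}'(1-c_n)|\,|T_{n-1}'(1)|.
$$
The last two factors are the numbers $\pi_{n-1}$ for the strings $c_1,\ldots,c_n$ and $c_1,\ldots,c_{n-1}$. So by Lemma \ref{decay},
$$
|f_n-f_{n-1}|\le mQ(1-Q^{-1})^{n-1}.
$$
Summing over $n$, we obtain (iii), and Theorem \ref{interior} follows.

\subsection{Dilations of convex convergence regions}

\begin{corollary}
Let $E$ be a compact convex convergence set with $0\in E^\circ$. Then for every $0<s<1$, the set $sE$ is a uniform convergence set with a geometric rate of convergence.
\end{corollary}

\begin{proof}
Apply Theorem \ref{interior} to $U=E^\circ$ and its compact subset $sE$.
\end{proof}

Theorem \ref{main} shows that at $s=1$ no rate of convergence need survive.

\end{document}
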